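\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oN}{\overline{N}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\SLZ}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\SLR}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\Lev}{\operatorname{Lev}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathsf{m}}

\title{S-duality and complete quaternionic K\"ahler metrics\\ with five-brane instanton corrections}
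\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypermultiplet moduli space of a type IIB Calabi-Yau compactification is expected to be a complete quaternionic K\"ahler (QK) manifold that approaches a q-map space at large volume, is invariant under a discrete duality group $\Gamma=\SLZ\ltimes\Gamma_{\cN}$, and has no continuous isometries. We prove that QK manifolds with all these properties exist in every dimension $4n+4\geq 8$. They exist for every complete projective special real manifold with integral cubic form and every sufficiently large one-loop parameter. They are exact solutions, exponentially close to the D(-1)-instanton corrected q-map metric, and they depend non-trivially on the axions that couple to D5- and NS5-branes. To obtain them, we show that the exponentially decaying $\Gamma$-invariant deformations of the twistor space are unobstructed, and that infinitely many of them carry five-brane charge.
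\end{abstract}

\textit{Keywords: quaternionic K\"ahler metrics, q-map spaces, S-duality, NS5-instantons.}\\

\textit{MSC class: 53C26, 53C28, 32W05}

\tableofcontents

\section{Introduction}

The hypermultiplet moduli space of type IIB string theory on a Calabi-Yau threefold is a quaternionic K\"ahler (QK) manifold of negative scalar curvature. Its classical limit is a tree-level q-map space $(\oN,g_{\oN})$ of dimension $4n+4$, determined by a cubic polynomial $h$ in $n$ variables. Cort\'es and Tulli \cite{CT} proved that every such space has a group of isometries $\SLR\ltimes\cN$, with $\cN$ nilpotent of dimension $3n+2$. Quantum corrections are expected to make the metric complete and to break this group to a lattice $\Gamma=\SLZ\ltimes\Gamma_{\cN}$. The last continuous isometries to be broken are the two central directions of $\cN$. The corrections that break them are the D5- and NS5-instantons, together called five-brane instantons.

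As far as we know, no QK metric with this pattern of symmetries has been constructed, even without completeness. In the physics literature, five-brane corrections were obtained to first order in \cite{APP,ABe}. Alexandrov and Banerjee \cite{AB} gave twistor transition functions to all orders, but it is not known that these data define a metric. On the mathematical side, \cite{CT2} treats the S-duality invariant D(-1) and D1 corrections of \cite{RRSTV}. Those metrics keep $n+2$ commuting Killing fields. The complete one-loop deformed spaces of \cite{CDS,CRT} keep a Heisenberg algebra of local Killing fields and break S-duality.

Our objective is to prove that complete metrics with the expected symmetries exist. Let $\tau=\tau_1+i\tau_2$ and $t=(t^a)$ be the usual type IIB coordinates. For $c>0$ put
\begin{equation}\label{VF}
V:=\tau_2^{3/2}h(t),\qquad F(\tau):=\frac{3c}{\pi^2}\sum_{(j,k)\in\mathbb Z^2\setminus 0}\frac{\tau_2^{3/2}}{|j\tau+k|^3}\,.
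\end{equation}
On $\oN_c:=\{V>F\}$ we have the D(-1)-instanton corrected metric $g_c$ of \cite{RRSTV}, recalled in Section \ref{background}. In string theory $192\pi c$ is the Euler number of the threefold. The metric $g_c$ is invariant under $\SLZ\ltimes\cN$, and it differs from $g_{\oN}$ by $O(F/V)$ at large volume. Our main result is the following.\\

\noindent\textbf{Theorem \ref{main}}: Let $\mathcal H$ be a complete projective special real manifold of dimension $n-1\geq0$ with integral cubic form, and let $\Gamma=\SLZ\ltimes\Gamma_{\cN}$ be as in Section \ref{qmap}. There are $c_0,\eta>0$ such that, for every $c\geq c_0$, there is a QK metric $g$ of negative scalar curvature on a $\Gamma$-invariant domain $\oN'\subset\oN$, diffeomorphic to $\R^{4n+4}$, with the following properties:
\begin{itemize}
\item[(i)] $g$ is complete.
\item[(ii)] $\Gamma$ acts by isometries.
\item[(iii)] $g$ has no non-zero Killing field on any open subset.
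\item[(iv)] For $\tau$ in the standard fundamental domain put $\rho=\frac12\sqrt{\tau_2}\,(V-F)$. Then $\oN'$ contains $\{\rho\geq c\}$, and there $|g-g_c|_{g_c}\leq\exp(-(\rho/c)^{\eta})$.
\end{itemize}

By (iii), the Fourier expansion of $g$ along the center of $\cN$ has non-constant terms. This is the sense in which we speak of five-brane corrections. We do not identify their coefficients with Donaldson-Thomas invariants. The quotients $\oN'/\Gamma$ have infinite volume, so the finite volume question raised in \cite{CT} remains open.

The general strategy is that of LeBrun \cite{LeB91} for quaternionic hyperbolic space: extend the twistor space across the boundary at infinity and deform it. The difficulty is to do this $\Gamma$-equivariantly, on a quotient that is non-compact and collapsed. The plan is as follows:
\begin{itemize}
\item In Section \ref{review} we review q-map spaces and their hyperk\"ahler (HK) cones.
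\item In Section \ref{background} we extend the twistor space of $g_c$ across infinity and prove a dichotomy. At each point, either a natural function is Levi convex in all but one direction, or the characters of a lattice $\Lambda\subset\Gamma_{\cN}$ stay away from a certain covector. The second alternative uses the integrality of $h$.
\item In Section \ref{deformations} we show that either alternative gives a weighted estimate for $\db$ in degrees $2$ and $3$. A Nash-Moser iteration then gives:

\textbf{Theorem \ref{unobstructed} and Proposition \ref{metric}}: For $c\geq c_0$, every exponentially decaying $\Gamma$-invariant infinitesimal deformation, in the sense of Definition \ref{infdef}, is tangent to a family of complete $\Gamma$-invariant QK metrics.
\item In Section \ref{breaking} we construct infinitely many independent deformations that break the shift symmetry of the NS-axion. We show that each of them destroys all Killing fields.
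\end{itemize}
Section \ref{outlook} lists some remaining problems, and Appendix \ref{appA} constructs uniform charts at weak coupling.

\section{Review of q-map spaces and their HK cones}\label{review}

\subsection{The q-map and its universal isometries}\label{qmap}

Let $h(t)=\frac16k_{abc}t^at^bt^c$ with $k_{abc}\in\mathbb Z$. A projective special real (PSR) manifold is a hypersurface $\mathcal H\subset\{h=1\}\subset\R^n$ such that $|y|_t^2:=-\partial^2\log h(t)(y,y)$ is positive definite for all $t\in U:=\R_{>0}\cdot\mathcal H$. We assume that $\mathcal H$ is connected and complete. Then $U$ is a connected component of $\{h>0\}$, and it is convex \cite{CNS}.

\begin{lemma}\label{cubic}
For $t\in U$, the coefficients of $h/h(t)$ in a $|\cdot|_t$-orthonormal basis are bounded by a constant depending only on $n$.
\end{lemma}
\begin{proof}
We have $|t|_t^2=3$. For a unit vector $y\perp t$ we have $p(x):=h(t+xy)/h(t)=1-x^2/2+ax^3$, and it suffices to bound $a$ from above. If $a\geq2$, then $p>0$ on $[0,1/a]$, so $t+y/a\in U$. At $x=1/a$ we have $p>1$, $p'=2/a\leq1$ and $p''=5$. Hence $(\log p)''>0$ there, a contradiction.
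\end{proof}

Let $\overline M$ be a projective special K\"ahler (PSK) domain with prepotential $\mathfrak F(X^0,\dots,X^n)$. As in \cite{CT}, put $z^i=X^i/X^0$, $N_{ij}=-2\operatorname{Im}\mathfrak F_{ij}$, $K=N_{ij}z^i\overline z^j$ and $W_i=d\widetilde\zeta_i-\mathfrak F_{ij}d\zeta^j$. The one-loop corrected c-map metric is
\begin{equation}\label{FS}
\begin{split}
g_{\mathrm{FS}}^c={}&\frac{\rho+c}{\rho}g_{\overline M}+\frac{\rho+2c}{4\rho^2(\rho+c)}d\rho^2-\frac1{4\rho}\Big(N^{ij}-\frac{2(\rho+c)}{\rho K}z^i\overline z^j\Big)W_i\overline W_j\\
&+\frac{\rho+c}{64\rho^2(\rho+2c)}\big(d\sigma+\widetilde\zeta_id\zeta^i-\zeta^id\widetilde\zeta_i+4c\,d^c\log K\big)^2 .
\end{split}
\end{equation}
It has reduced scalar curvature $-2$. We define $\tau$ by $\tau_1=\zeta^0$ and $\rho+c=\tau_2^2K/16$. The tree-level q-map space $(\oN,g_{\oN})$ is the case $c=0$, $\mathfrak F=-h(X^a)/X^0$, with $z^a=b^a+it^a\in\R^n+iU$.

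We use the following facts from \cite[Section 3]{CT}:
\begin{itemize}
\item The group $\SLR\ltimes\cN$ acts by isometries and preserves $V$. The factor $\SLR$ acts on $\tau$ by M\"obius transformations, and $\cN$ is simply transitive on the level sets of $(\tau,t)$.
\item The derived algebra $\mathfrak t$ of $\mathfrak n=\operatorname{Lie}\cN$ is abelian. It is spanned by $K^\flat=-2\partial_\sigma$ and $K^i=\partial_{\widetilde\zeta_i}-\zeta^i\partial_\sigma$.
\item The fields $K^\flat,K^0$ are central in $\mathfrak n$ and span the standard representation of $\SLR$. The quotient $\mathfrak n/\mathfrak t$ is a sum of $n$ standard representations.
\item A further one-parameter group of isometries commutes with $\SLR$, normalizes $\cN$, fixes $\tau$ and rescales $V$. We call it the dilation.
\end{itemize}
The basis of $\mathfrak n$ in \cite{CT} has integral structure constants. We fix an $\SLZ$-invariant lattice $\Gamma_{\cN}\subset\cN$ that is rational for this basis, and put
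\begin{equation}
\Gamma:=\SLZ\ltimes\Gamma_{\cN},\qquad\Lambda:=\Gamma_{\cN}\cap\exp\mathfrak t .
\end{equation}
The indices $I,J$ run over $\flat,0,1,\dots,n$. For $p\in\mathfrak t^*$ we write $p^I=p(K^I)$. The characters of $\exp\mathfrak t/\Lambda$ form a lattice $\Lambda^*\subset\mathfrak t^*$, on which all $p^I$ are integer multiples of one fixed number.

\subsection{HK cones and twistor spaces}\label{cones}

Let $Y$ be a principal bundle with group $\mathbb H^\times/\{\pm1\}=\R_{>0}\times\mathrm{SO}(3)$ and Euler field $\xi$. An \emph{HK cone} on $Y$ is a pseudo-HK structure $(g_Y,\omega)$ of signature $(4,4n+4)$, such that $\nabla\xi=\mathrm{Id}$ and the action is generated by $\xi$ and the $I_\alpha\xi$. Here $\omega=(\omega_1,\omega_2,\omega_3)$.

The function $\chi:=\frac14g_Y(\xi,\xi)$ has gradient $\xi/2$. Up to a positive factor it is a K\"ahler potential for each complex structure. Over $\{\chi>0\}$, the restriction of $-g_Y/(2\chi)$ to $(\mathbb H\xi)^\perp$ descends to a positive definite QK metric of reduced scalar curvature $-2$, and all such metrics arise in this way \cite{Swann}. We allow $\chi$ to change sign.

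We will recognize cones by the following criterion. Suppose that $\omega=d\lambda$ is pseudo-HK, where $\lambda$ is $\mathrm{SO}(3)$-equivariant, $L_\xi\lambda=2\lambda$, $\lambda(\xi)=0$, and $\lambda$ restricts on each $\mathrm{SO}(3)$-orbit to a multiple of the Maurer-Cartan form. Cartan's formula then shows that the rotations are generated by the $I_\alpha\xi$ and that $g_Y(\xi,\cdot)$ is exact. Hence $\omega$ is a cone.

The twistor space is $\cZ=(Y,I_1)/\C^\times$, with projection $\pi$ to the base of $Y$. Sections of its contact line bundle $\cL$ are functions on $Y$ with the same $\C^\times$-weight as $\Omega=\omega_2+i\omega_3$. Over $\{\chi>0\}$, the holomorphic sections are the complexified Killing fields \cite{Salamon}. In Darboux coordinates $\Omega=\sum dp\wedge dq$ put
\begin{equation}
\{u,v\}=\sum(\partial_qu\wedge\partial_pv-\partial_pu\wedge\partial_qv).
\end{equation}
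This bracket makes $\Omega^{0,*}(\cZ,\cL)$ a differential graded Lie algebra.

\subsection{The Gibbons-Hawking form of the cone}

The fields $K^I$ lift to the cone of \eqref{FS}, with homogeneous moment maps $r^I:Y\to\R^3$. By \cite{HKLR,PP}, for a suitable sign of $\omega$,
\begin{equation}\label{GH}
\omega=dr^I\wedge\vartheta_I-\tfrac12\Phi_{IJ}\,dr^I\times dr^J,\qquad g_Y=\Phi_{IJ}\,dr^I\cdot dr^J+\Phi^{IJ}\vartheta_I\vartheta_J ,
\end{equation}
where $\vartheta$ is a connection for $\exp\mathfrak t$. Conversely, a closed triple of this form is pseudo-HK wherever $\Phi$ is non-degenerate. For a cone we have $\chi=\Phi_{IJ}\,r^I\cdot r^J$. We regard $\Phi$ as a quadratic form on $\mathfrak t^*$.

The Darboux coordinates in \cite[Section 4]{CT} show that, in an orthonormal frame $(e_1,e_2,e_3)$ depending on the point of $Y$,
\begin{equation}\label{moment}
r^\flat=Re_1,\qquad r^i=R\,\big(\zeta^ie_1+\tau_2\operatorname{Re}(z^i)\,e_2+\tau_2\operatorname{Im}(z^i)\,e_3\big).
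\end{equation}
Moreover $\chi$ is a constant multiple of $R\rho$. Put
\begin{equation}
\Delta:=|r^\flat\times r^0|=R^2\tau_2,\qquad u^a:=r^a\cdot e_3 .
\end{equation}
For $p\in\mathfrak t^*$, let $y\in e_3^\perp$ be the vector with $y\cdot r^\flat=p^\flat$ and $y\cdot r^0=p^0$, and put $\hat p^a:=p^a-y\cdot r^a$. The next proposition is a form of the tensor multiplet description of the c-map \cite{RVV}.

\begin{proposition}\label{Phi}
For the cone of \eqref{FS} we have $\chi=4R\rho$ and, at $\zeta^i=0$,
\begin{equation}\label{Phicmap}
\Phi(p)=R^{-1}\big(\tfrac12N_{ij}p^ip^j-4(\rho+2c)(p^\flat)^2\big).
\end{equation}
For the tree-level q-map we have $V=h(u)\Delta^{-3/2}$, $\chi=2\sqrt\Delta\,V$ and
\begin{equation}\label{Phitree}
\Phi(p)=\Delta^{-1}\partial^2h(u)(\hat p,\hat p)-2\sqrt\Delta\,V|y|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Splitting $K^I$ along $\mathbb H\xi$ and its orthogonal complement gives
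\[
\Phi^{IJ}=\chi^{-1}r^I\cdot r^J-2\chi\,g^c_{\mathrm{FS}}(K^I,K^J).
\]
Since $|dR|^2=\Phi^{\flat\flat}$, the squared $g_Y$-norm of $d\log(\chi/R)$ is $-2\chi R^{-2}|K^\flat|^2_{\mathrm{FS}}$. It also equals $-|d\log\rho|^2_{\mathrm{FS}}/(2\chi)$. By \eqref{FS} this gives $\chi=4R\rho$. Inserting \eqref{FS} and \eqref{moment} at $\zeta^i=0$, we find
\[
\Phi^{\flat\flat}=-\frac{R}{4(\rho+2c)},\qquad\Phi^{\flat i}=0,\qquad\Phi^{ij}=2RN^{ij}.
\]
For the q-map at $b^a=0$ we have $N_{00}=-4h(t)$, $N_{0a}=0$ and $(N_{ab})=2\partial^2h(t)$. This proves \eqref{Phitree} at one point of each $\cN$-orbit, and both sides are $\cN$-invariant.
\end{proof}

\section{The D(-1)-instanton corrected q-map space}\label{background}

From now on $Y$ is the bundle underlying the cone $\omega^0$ of $(\oN,g_{\oN})$, and $c\geq1$. Unless stated otherwise, constants are independent of $c$. We write $x\asymp y$ if $x/y$ lies between two positive constants. Conditions on $\tau_2$ refer to the standard fundamental domain.

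\subsection{The metric}

For a function $f(\tau)$, regard $q=\sqrt\Delta f$ as a function of $(r^\flat,r^0)$ and put
\begin{equation}
S_q:=\sum_{I=\flat,0}r^I\otimes\frac{\partial q}{\partial r^I}.
\end{equation}
Since $q$ is $\mathrm O(3)$-invariant, $S_q$ is a symmetric endomorphism of $e_3^\perp$. Differentiating $q$ along $\mathrm{GL}(e_3^\perp)$ shows that its eigenvalues are $\sqrt\Delta\,(f/2\pm|df|)$, where $|df|$ is the hyperbolic norm. The next lemma is essentially due to Calderbank and Pedersen \cite{CP}.

\begin{lemma}\label{CPlemma}
Suppose that $\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2)F=\frac34F$. Put $q=2\sqrt\Delta F$ and
\begin{equation}
\lambda^F:=-q\,e_3\times de_3-\Big(e_3\cdot\sum_{I=\flat,0}\frac{\partial q}{\partial r^I}\times dr^I\Big)e_3 .
\end{equation}
Then $d\lambda^F=dr^I\wedge A_I-\frac12\Phi^F_{IJ}dr^I\times dr^J$ with $\Phi^F(p)=S_q(y,y)$, for some one-forms $A_I$ on the space of pairs $(r^\flat,r^0)$. On the $\mathrm{SO}(3)$-orbits, $\lambda^F$ is $-q$ times the Maurer-Cartan form.
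\end{lemma}
\begin{proof}
Take the frame positively oriented and write $de_j=\varsigma\times e_j$, with $\varsigma=\sum\varsigma_ie_i$. For $q=|r^\flat|$ we have $\lambda^F=-R\varsigma$. Using $d\varsigma=\frac12\varsigma\times\varsigma$ we obtain
\[
d\lambda^F=-dr^\flat\wedge\varsigma_1-\frac{dr^\flat\times dr^\flat}{2R},
\]
as claimed. By $\SLR$-covariance the lemma holds for $q=|r^\flat\cos\theta+r^0\sin\theta|$. The corresponding functions $F$ are multiples of the Poisson kernels raised to the power $-1/2$. None of their angular Fourier modes about $\tau=i$ vanishes identically, because $\binom{1/2}{k}\neq0$. Hence their span is dense in the eigenspace, for the $C^\infty$-topology on compact sets. Both assertions are closed linear conditions on $F$.
\end{proof}

We apply the lemma to the Eisenstein series \eqref{VF}, and define
\begin{equation}
\omega:=\omega^0-d\lambda^F .
\end{equation}
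This triple is invariant under $\SLZ\ltimes\cN$. It has the form \eqref{GH}, with
\begin{equation}\label{Phinew}
\Phi(p)=\Delta^{-1}\partial^2h(u)(\hat p,\hat p)-\mm(y,y),\qquad\chi=2\sqrt\Delta\,(V-F),
\end{equation}
where $\mm$ has eigenvalues $\sqrt\Delta\,(2V+F\pm2|dF|)$. The Fourier expansion of $F$ reads
\begin{equation}\label{Fourier}
F=F_0+O(c\,e^{-\pi\tau_2}),\qquad F_0=a\tau_2^{3/2}+2c\,\tau_2^{-1/2},\qquad a=6\zeta(3)c/\pi^2,
\end{equation}
and all derivatives of the remainder satisfy the same bound.

Fix a smooth $\SLZ$-invariant function $f>0$ with $|d\log f|\leq\frac12$ and $f=\tau_2^{-1/2}$ for $\tau_2\geq2$. Each term of \eqref{VF} has logarithmic gradient of length $3/2$, and these gradients are not all equal. Hence $3F-2|dF|>0$. By \eqref{Fourier} this function is asymptotic to $8c\tau_2^{-1/2}$. So there is a small $\kappa>0$ such that $3F-2|dF|\geq3\kappa cf$. Put
\begin{equation}
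\ell:=\kappa c\sqrt\Delta f,\qquad\varpi:=\chi+\ell,\qquad s:=\log(\varpi/\ell).
\end{equation}
Then
\begin{equation}\label{mbound}
\mm\geq\chi+3\ell,\qquad S_\ell\geq0,\qquad\operatorname{tr}S_\ell=\ell .
\end{equation}
It follows that $\Phi$ has signature $(1,n+1)$ on $\{\chi>-\ell/2\}=\{s>-\log2\}$, so $\omega$ is an HK cone there. The function $s$ descends to $\oN$, and $\oN_c=\{s>0\}$ is diffeomorphic to $\R^{4n+4}$.

\begin{definition}
We denote by $g_c$ the QK metric on $\oN_c$ defined by $\omega$. We denote by $\cZ$ the twistor space of $\omega$ over $\{s>-\log 2\}$, and put $\cZ_b:=\{s>b\}\subset\cZ$.
\end{definition}

\subsection{Bounded geometry}

By \eqref{Phinew} and \eqref{mbound},
\begin{equation}
g_Y^{-1}(d\varpi,d\varpi)=\chi+2\ell-\operatorname{tr}(S_\ell\,\mm^{-1}S_\ell)\in[\varpi,3\varpi].
\end{equation}
Let $G$ be the positive definite metric that equals $g_Y/\varpi$ on $\mathbb H\operatorname{grad}\varpi$ and $-g_Y/\varpi$ on its orthogonal complement. It induces a Hermitian metric on $\cZ$ and a metric on the base, both again called $G$. The norm of a section $v$ of $\cL$ is $|v|/\varpi$.

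\begin{proposition}\label{bounded}
Every point of $Y$ with $s\geq-1/2$ is the center of a chart of fixed size in which $G$, $G^{-1}$, $\omega/\varpi$, $ds$, $d\log\varpi$ and the generators of the principal action are uniformly bounded with all derivatives. In particular, $G$ is complete on $\{s\geq-1/2\}$.

For large $\tau_2$, these data differ by $O(e^{-\tau_2})$ from those of the cone of a metric \eqref{FS}, with $\ell=\kappa cR$. The field $ce^sK^\flat$ is then bounded in the chart.
\end{proposition}
\begin{proof}
Large $\tau_2$ is treated in Appendix \ref{appA}. Suppose that $\tau_2\leq T$ for some fixed $T$. Then $F\asymp c$, so $\mm\asymp\varpi\asymp\sqrt\Delta\,V$ by \eqref{mbound}.

Use $\cN$ to set the axions other than $\tau_1$ to zero, the dilation to make $V=1$, and the cone scaling to make $\Delta=1$. This replaces $c$ by the bounded number $c/V$. Then change the coordinates $t^a$ linearly so that $|\cdot|_u$ is the Euclidean norm. By Lemma \ref{cubic} the cubic now lies in a bounded set. All the data are given by formulas that are smooth in the coordinates, in the cubic and in $c$, and $\Phi$ is uniformly non-degenerate.
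\end{proof}

If $V\geq2F$, we can also move $\tau$ to $i$ by $\SLR$. The same normalization then shows that $g_c-g_{\oN}=O(F/V)$.

\subsection{Levi convexity and short orbits}

We write $\Lev$ for the Levi form on $\cZ$. Let $\nn\in\R^3$ be the unit vector corresponding to $I_1$, and let $\nn_\parallel$ be its projection to $e_3^\perp$. For a function of the $r^I$, formula \eqref{GH} shows that the restriction of its $d^c$ to $\mathfrak t$ is $\Phi^{-1}$ applied to its derivatives in the variables $r^I\cdot\nn$. This holds up to an overall sign, which plays no role below.

We have $ds=(d\chi-\chi\,d\ell/\ell)/\varpi$ and $\partial\chi/\partial r^I=\Phi_{IJ}r^J$. Hence $p_0:=d^cs|_{\mathfrak t}$ has components
\begin{equation}\label{pzero}
y_0=\varpi^{-1}\mm^{-1}\Big(\mm+\frac\chi\ell S_\ell\Big)\nn_\parallel,\qquad\hat p_0=\varpi^{-1}(\nn\cdot e_3)\,u .
\end{equation}

\begin{proposition}\label{dichotomy}
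There are constants $s_0,\eta\in(0,\frac14)$ and $m_0\geq1$, and a smooth function $\nu:\R\to[-\eta,m_0]$ equal to $-\eta$ for large $s$, with the following property. For every $c\geq 1$ there is a closed $\SLZ\ltimes\cN$-invariant set $\cC\subset\{s\geq-s_0\}\subset\cZ$, containing $\{|s|\leq s_0\}$, such that:
\begin{itemize}
\item[(a)] At each point of $\cC$, the form $H:=\Lev(-s)+\nu(s)|\partial s|^2$ is at least $\eta G$ on some complex hyperplane. If $|s|\leq s_0$, then $\Lev(-s)$ takes a negative value on $\ker\partial s$.
\item[(b)] At each point of $\cZ_{s_0}\setminus\cC$ there are at most $n+2$ elements $K_i\in\mathfrak t$, uniformly bounded in $C^2$ near the point, such that
\begin{equation}\label{gap}
\sum_i|p(K_i)-w\,d^cs(K_i)|^2\geq\eta^2w^2\qquad\text{for all }p\in\Lambda^*,\quad 0<w\leq\eta(ce^s)^{2/3}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We take $\cC=\{|s|\leq s_0\}\cup\{s\geq s_0,\ \tau_2\geq T,\ |\nn\cdot e_1|\leq\epsilon_0\}$. The constants are chosen in the order in which they appear, with $\eta$ last.

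\emph{Near the boundary.} On $\{s=0\}$, the form $\Lev(-s)$ on $\ker\partial s$ is a positive multiple of the form induced by $-g_Y$ on $(\C\xi)^\perp/\C\xi$. Since $\xi$ is null, this form has $2n+1$ positive eigenvalues and one negative eigenvalue. They are bounded away from zero because $|\xi|_G\asymp1$. Also $|\partial s|\asymp1$. By Proposition \ref{bounded}, (a) holds on $\{|s|\leq s_0\}$ if $s_0$ is small and $\nu$ is large there.

\emph{Weak coupling.} Let $s\geq s_0$ and $\tau_2\geq T$. For large $T$, Proposition \ref{bounded} reduces us to proving uniform inequalities for \eqref{FS}. There $e^s=1+4\rho/(\kappa c)$ and $G\asymp g^c_{\mathrm{FS}}$.

Let $g_W$ be the third term of \eqref{FS}. Its eigenvalues depend on $\rho$ through the factors $1/\rho$ and $(\rho+2c)/\rho^2$, so $-\rho\,\partial_\rho g_W\geq g_W$. The first and last terms of \eqref{FS} are non-increasing in $\rho$. Therefore
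\[
\operatorname{Hess}(-s)\geq C^{-1}g_W-\frac{d\log|ds|}{ds}\,ds^2,\qquad |ds|=\frac{2\rho}{\rho+\kappa c/4}\sqrt{\frac{\rho+c}{\rho+2c}}\,.
\]
The coefficient of $ds^2$ is bounded and tends to $0$ as $s\to\infty$.

At a point $J\in\cZ$, the Levi form of $-s$ on the horizontal hyperplane is a positive multiple of $\operatorname{Hess}(-s)(X,X)+\operatorname{Hess}(-s)(JX,JX)$. We may assume that $\zeta=\widetilde\zeta=0$. The isometry $(\zeta,\widetilde\zeta)\mapsto-(\zeta,\widetilde\zeta)$ fixes $r^\flat$ and reverses the $r^i$. So its differential anticommutes with $J$ when $\nn\cdot e_1=0$. For such $J$ we obtain $g_W(X,X)+g_W(JX,JX)=|X|^2$. This proves (a) if $\epsilon_0$ is small and $\nu=m_0$ is large on a sufficiently long interval.

If $|\nn\cdot e_1|>\epsilon_0$, we use the single field $K_1=ce^sK^\flat$. By \eqref{Phicmap} and \eqref{pzero},
\[
d^cs(K^\flat)=\frac{\nn\cdot e_1}{\kappa ce^s}\Big(1+\frac{\rho}{\rho+2c}\Big),
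\]
so $|d^cs(K_1)|\asymp1$. This gives \eqref{gap} when $p^\flat=0$. When $p^\flat\neq0$ we have $|p(K_1)|\geq C^{-1}ce^s$, which is much larger than $w$.

\emph{Bounded coupling.} Let $s\geq s_0$ and $\tau_2\leq T$, and scale to $\Delta=1$. Then $\varpi\asymp V=h(u)\asymp ce^s$. Let $(K_i)$ be dual to an orthonormal basis for the norm
\[
\|p\|^2:=V^2\big(|y|^2+|\hat p|_u^2\big).
\]
The normalization in the proof of Proposition \ref{bounded} turns this norm into $|y|^2+|\hat p|^2$, so the $K_i$ are bounded in the chart. Since $\chi\geq0$ and $S_\ell\geq0$, formula \eqref{pzero} gives $V|y_0|\asymp|\nn_\parallel|$.

Suppose that $\|p-wp_0\|<\eta w$. Then $\|p\|\leq Cw\leq C\eta V^{2/3}$, so $|p^\flat|+|p^0|\leq C\eta$. For small $\eta$, discreteness forces $p^\flat=p^0=0$. Thus $y=0$ and $\hat p=(p^a)$. It follows that $|\nn_\parallel|\leq C\eta$, and then that
\[
\Big|\frac{\varpi}{w}\,\hat p\mp u\Big|_u\leq C\eta
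\]
for one choice of sign. By Lemma \ref{cubic}, $|h(\hat p)|\asymp(w/\varpi)^3h(u)\asymp w^3/V^2$. Hence $0<|h(p^a)|\leq C\eta^3$. For small $\eta$ this is impossible, because $k_{abc}\in\mathbb Z$ implies that the values of $h$ on $\Lambda^*$ lie in a fixed discrete subgroup of $\R$.
\end{proof}

We now modify $G$ on $\cZ$. Regard $H$ as a Hermitian endomorphism and replace $G$ by $G(\phi(H)\cdot,\cdot)$. Here $\phi\geq1$ is smooth, equal to $1$ on $[\eta,\infty)$, and equal to a large constant on $(-\infty,0]$. This preserves invariance and bounded geometry. On $\cC$, the lowest eigenvalue of $H$ becomes at least $-\eta/2$, and the others remain at least $\eta$. We may therefore assume that
\begin{equation}\label{two}
\text{on $\cC$, the sum of any two or three eigenvalues of $H$ is at least $\eta/2$.}
\end{equation}

\section{S-duality invariant deformations of the twistor space}\label{deformations}

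For $\mu\in\Omega^{0,1}(\cZ_b,\cL)$ put
\begin{equation}
\cE(\mu):=\db\mu+\tfrac12\{\mu,\mu\},\qquad D:=\db+\{\mu,\cdot\}.
\end{equation}
Then $D^2=\{\cE(\mu),\cdot\}$ and $D\cE(\mu)=0$. Solutions of $\cE(\mu)=0$ are deformations of the holomorphic contact structure; compare \cite{MW}. We call a form \emph{real} if it is invariant under the real structure of $\cZ$.

\subsection{The weighted estimate}

\begin{definition}\label{admissible}
Let $b\in[-s_0,-s_0/2]$. A function $\varphi(s)$ on $(b,\infty)$ is an \emph{admissible weight} if $w:=-\varphi'$ satisfies
\[
w\geq A_0,\qquad w\geq C_0^{-1}(s-b)^{-3},\qquad\varphi''\geq\nu w,\qquad|\varphi^{(j)}|\leq C_jw^{(j+2)/3}\quad(j\geq2),
\]
and if $w\leq\eta(ce^s)^{2/3}$ for $s\geq s_0$.
\end{definition}

The constants $C_j$ are fixed by the examples \eqref{weight1} and \eqref{weight2}. The constant $A_0$ is then chosen large. We put
\begin{equation}
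P:=e^{-\varphi}De^{\varphi},\qquad\Box:=PP^*+P^*P,
\end{equation}
where $P^*$ is the formal adjoint for the unweighted $L^2$-product.

\begin{proposition}\label{basic}
There is $\epsilon_1>0$ such that the following holds for all large $A_0$. Let $\varphi$ be admissible, and let $\mu$ be $\Lambda$-invariant with $|\mu|_{C^4}\leq\epsilon_1$. Then every compactly supported $\cL$-valued $(0,2)$- or $(0,3)$-form $u$ on $\cZ_b/\Lambda$ satisfies
\begin{equation}
\int w|u|^2\leq C\big(\|Pu\|^2+\|P^*u\|^2\big),
\end{equation}
with $C$ independent of $A_0$.
\end{proposition}
\begin{proof}
We begin with the computation of \cite{Hormander,AV}, which does not need integrability. Let $\varepsilon_j$ be exterior multiplication by a unitary coframe of type $(0,1)$. The principal part of $D$ is $\sum\varepsilon_j\nabla_{\overline Z_j}$. The $\overline Z_j$ span the $(0,1)$-space of an almost complex structure $J_\mu$, which is $O(\epsilon_1)$-close in $C^3$ to the original one. Put
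\[
A_j=\nabla_{\overline Z_j}+\overline Z_j\varphi,\qquad B_j=-\nabla_{Z_j}+Z_j\varphi .
\]
Up to bounded terms of order zero, $P=\sum\varepsilon_jA_j$ and $A_j^*=B_j$. Moreover
\begin{equation}\label{commutator}
[A_j,B_k]=2\Lev_\mu(\varphi)(Z_k,\overline Z_j)+\sum_i(a_iA_i+a_i'B_i)+O(1).
\end{equation}
Here $\Lev_\mu$ is the Levi form for $J_\mu$. The $a_i,a_i'$ are, up to sign, the coefficients of $[\overline Z_j,Z_k]$, and they are bounded in $C^1$.

Let $P_0=\sum\varepsilon_jA_j$. Expanding, and integrating by parts the remainder terms that contain a $B_i$, we obtain
\[
\|P_0u\|^2+\|P_0^*u\|^2=\|Au\|^2+2\sum_{j,k}\big\langle\Lev_\mu(\varphi)(Z_k,\overline Z_j)\varepsilon_j\varepsilon_k^*u,u\big\rangle+O\big(\|u\|^2+\|u\|\|Au\|\big).
\]
Since $\varphi''\geq\nu w$, we have $\Lev_\mu(\varphi)\geq w(H-C\epsilon_1)$. The form $H$ is bounded, so \eqref{two} gives
\begin{equation}\label{first}
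\|Au\|^2+\int_{\cC}w|u|^2\leq C\Big(\|Pu\|^2+\|P^*u\|^2+\|u\|^2+\int_{\cZ_b\setminus\cC}w|u|^2\Big).
\end{equation}

We now control the last term. By \eqref{commutator} and $|\varphi''|\leq Cw^{4/3}$, we have
\[
\|Bu\|^2\leq2\|Au\|^2+C\int w^{4/3}|u|^2.
\]
The operators $A_j$ and $-B_j$ are the components of $\nabla+i\theta$, where $\theta=\pm d\varphi\circ J_\mu$. Apply the last inequality to $w^{-1/4}u$ and use $|d\log w|\leq Cw^{1/3}$. This gives
\[
\int w^{-1/2}|(\nabla+i\theta)u|^2\leq C\|Au\|^2+C\int w^{5/6}|u|^2 .
\]

Consider an orbit of the torus $\exp\mathfrak t/\Lambda$ outside $\cC$, and take the fields $K_i$ of Proposition \ref{dichotomy}. Along the orbit, $\nabla_{K_i}+i\theta(K_i)$ differs from $L_{K_i}\pm iw\,d^cs(K_i)$ by $O(1+\epsilon_1w)$. The functions $w$ and $d^cs(K_i)$ are constant on the orbit. Expand $u$ in characters $p\in\Lambda^*=-\Lambda^*$. Parseval's identity and \eqref{gap} show that the orbit integral of $|(\nabla+i\theta)u|^2$ is at least $C^{-1}w^2$ times that of $|u|^2$. Hence
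\begin{equation}\label{second}
\int_{\cZ_b\setminus\cC}w^{3/2}|u|^2\leq C\|Au\|^2+C\int w^{5/6}|u|^2 .
\end{equation}
Add a small multiple of \eqref{second} to \eqref{first}. Since $w\geq A_0$ is large, all terms on the right other than $\|Pu\|^2+\|P^*u\|^2$ are absorbed by the left.
\end{proof}

The quotient $\cZ_b/\Lambda$ is collapsed, but we can still obtain uniform pointwise bounds. Let $n_0=4n+6$ be the real dimension of $\cZ$.

\begin{proposition}\label{solve}
Keep the assumptions of Proposition \ref{basic}, with $A_0$ large, and let $0\leq k\leq10n_0$. For every smooth $\Lambda$-invariant $(0,2)$- or $(0,3)$-form $v$ with $|v|\leq w^k$, there is a $\Lambda$-invariant solution of $\Box u=v$ with $|u|\leq Cw^{k+n_0}$. It is the only $\Lambda$-invariant solution that is $O(w^{11n_0})$.
\end{proposition}
\begin{proof}
We use Agmon's method \cite{Agmon}. For a real Lipschitz function $\Theta$ such that $\Theta u$ has compact support,
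\begin{equation}\label{IMS}
\|P(\Theta u)\|^2+\|P^*(\Theta u)\|^2\leq\operatorname{Re}\langle\Box u,\Theta^2u\rangle+C\int|d\Theta|^2|u|^2 .
\end{equation}
Let $\operatorname{dist}$ be the path distance in $\{s\geq-1/2\}$. By bounded geometry there is $m$ such that $\int_{\cZ_b}e^{-m\operatorname{dist}(z,\cdot)}\leq C$ for all $z$. Fix $z$ and take
\[
\Theta^2=w^{-2k}\sum_{\gamma\in\Lambda}e^{-m\operatorname{dist}(\gamma z,\cdot)} .
\]
Then $|d\log\Theta|^2\leq Cw^{2/3}$, which is small compared with $w$.

By Proposition \ref{basic}, the Dirichlet problem for $\Box u=v$ is solvable on each member of an exhaustion of $\cZ_b/\Lambda$. Apply \eqref{IMS} and Proposition \ref{basic} to these solutions, and unfold the sum over $\Lambda$. We get
\[
\int_{\cZ_b}w^{1-2k}e^{-m\operatorname{dist}(z,\cdot)}|u|^2\leq C\int_{\cZ_b}w^{-2k}e^{-m\operatorname{dist}(z,\cdot)}|v|^2\leq C .
\]
A subsequence converges to a global solution satisfying this bound for all $z$. The interior elliptic estimate on the ball of radius $1/w(z)$ in $\cZ_b$ gives the pointwise bound.

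For uniqueness, take $k=11n_0+1$ in $\Theta$ and multiply by cutoffs exhausting $\cZ_b/\Lambda$. Their gradients can be chosen $O(1+(s-b)^{-1})=O(w^{1/3})$. Their contribution to \eqref{IMS} tends to zero by dominated convergence.
\end{proof}

By uniqueness, $u$ is $\Gamma$-invariant, or real, whenever $\mu$ and $v$ are.

\subsection{Solution of the Maurer-Cartan equation}

Define $\Psi(s)$ by $\Psi(-1)=1$ and $\Psi'=\exp(-\int_0^s\nu)$. Then $\Psi\asymp\Psi'\asymp e^{\eta s}$. Put $\beta(x)=\int_x^\infty y^{-3}e^{-m_0y}\,dy$ and
\begin{equation}\label{weight1}
\varphi_{\alpha,b}:=-\alpha\Psi(s)+\beta(s-b).
\end{equation}
We fix $A$ so large that $A\Psi'\geq A_0$. We then fix $c_0$ so large that, for $c\geq c_0$, $\alpha\in[A,2A]$ and $b\in[-s_0,-s_0/2]$,
\begin{equation}\label{czero}
1-\varphi_{\alpha,b}'\leq\eta(ce^s)^{2/3}\qquad\text{on }[s_0,\infty).
\end{equation}
This is possible because $\eta<2/3$. The weights \eqref{weight1} are then admissible. This is the only place where $c$ has to be large. From now on we fix $c\geq c_0$, and put
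\[
\|u\|_{j;\alpha,b}:=\sup_{\cZ_b}\,e^{\alpha\Psi}\sum_{i\leq j}|\nabla^iu| .
\]

\begin{definition}\label{infdef}
An \emph{infinitesimal instanton correction} is a real, $\Gamma$-invariant, $\db$-closed form $\mu\in\Omega^{0,1}(\cZ_{-3s_0/4},\cL)$ with $\|\mu\|_{j;3A/2,-3s_0/4}<\infty$ for all $j$.
\end{definition}

\begin{theorem}\label{unobstructed}
Let $\dot\mu$ be an infinitesimal instanton correction and let $l\geq4$. For all small $\epsilon>0$ there is a smooth, real, $\Gamma$-invariant solution of $\cE(\mu_\epsilon)=0$ on $\cZ_{-s_0/2}$ with
\[
\|\mu_\epsilon-\epsilon\dot\mu\|_{l;A,-s_0/2}=O(\epsilon^{7/4}).
\]
\end{theorem}

The proof is a Nash-Moser iteration on shrinking domains, in the spirit of \cite{Moser,Webster}. In the next lemma, $\|\cdot\|_j$ has parameters $(\alpha,b)$ as in \eqref{czero}, and $\|\cdot\|_j'$ has parameters $(\alpha-d,b+d)$, where $0<d<1$.

\begin{lemma}\label{step}
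Let $N\geq\exp(d^{-2})$. Let $\mu$ be real and $\Gamma$-invariant, with
\[
\|\mu\|_l\leq\epsilon_1,\qquad\|\mu\|_j\leq B_jN^{j-l}\quad(j>l),\qquad\|\cE(\mu)\|_0\leq\delta\leq1 .
\]
Then there is a real $\Gamma$-invariant $(0,1)$-form $\gamma$ such that
\[
\|\gamma\|_j'\leq C_jN^{j+p}\delta^{9/10}\quad(j\geq0),\qquad\|\cE(\mu)-D\gamma\|_0'\leq CN^p\delta^{9/5}.
\]
Here $p$ depends only on $n$. The constants depend on the $B_j$, but not on $N$, $d$ or $\delta$.
\end{lemma}
\begin{proof}
Take $\varphi=\varphi_{\alpha,b}$ and write $\cE=\cE(\mu)$. We have $|e^{-\varphi}\cE|\leq\delta$. Solve $\Box u=e^{-\varphi}\cE$ by Proposition \ref{solve}, and put $\gamma=e^\varphi P^*u$ and $v=Pu$. Since $D\cE=0$,
\begin{equation}\label{veq}
\cE-D\gamma=e^\varphi P^*v,\qquad\Box v=(P^*P^2-P^2P^*)u .
\end{equation}

Rescale a ball of radius $(Nw)^{-1}$ to unit size. There $(Nw)^{-2}\Box$ is uniformly elliptic, with coefficients bounded in every $C^j$. The form $e^{\alpha\Psi}\cE$ is bounded in every $C^j$, and it is bounded by $\delta$ in $C^0$. By interpolation it is $O(\delta^{9/10})$ in every $C^j$, and so is $e^{-\varphi}\cE$. Interior estimates give
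\[
|\nabla^ju|\leq C_j(Nw)^{j+n_0}\delta^{9/10}.
\]

The operator $P^2=e^{-\varphi}\{\cE,e^\varphi\,\cdot\}$ has order one and is linear in the $1$-jet of $\cE$. Hence $|\Box v|\leq C(Nw)^{n_0+4}\delta^{9/5}$. Since $v=O(w^{n_0+1})$, it is the solution provided by Proposition \ref{solve} in degree $3$. Therefore $|P^*v|\leq C(Nw)^{2n_0+5}\delta^{9/5}$.

Finally, on $\cZ_{b+d}$ we have $e^{\beta(s-b)}\leq N$ and $w^j\leq C_jd^{-3j}e^{d\Psi}\leq C_j'Ne^{d\Psi}$. Together with \eqref{veq}, this gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unobstructed}]
Define smoothing operators $S_N$ by averaging over geodesic balls, using parallel transport. We use a radial Schwartz kernel of scale $1/N$ whose Fourier transform is $1$ near the origin, cut off at distance $N^{-1/2}$. These operators commute with $\Gamma$ and with the real structure. For $i\leq j$ and $N\geq\exp(d^{-2})$, with $d$ small, they satisfy the usual bounds
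\[
\|S_Nu\|_j'\leq C_j^0N^{j-i}\|u\|_i,\qquad\|u-S_Nu\|_i'\leq C^0_jN^{i-j}\|u\|_j .
\]
The loss of $d$ in $\alpha$ absorbs the variation of $e^{\alpha\Psi}$ over the balls.

Choose $B_j=C_j^0$. Start with $\mu_0=\epsilon\dot\mu$, whose error is at most $\delta_0=C\epsilon^2$. Put
\[
\delta_{m+1}=\delta_m^{3/2},\qquad N_m=\delta_m^{-1/(40(p+l))},\qquad d_m=\frac{d_0}{(m+1)^2}.
\]
At step $m$ we apply Lemma \ref{step} and then smooth, so we lose $2d_m$ in $\alpha$ and in $b$. We choose $d_0$ so small that the total loss is at most $s_0/4$. For small $\epsilon$ we have $N_m\geq\exp(d_m^{-2})$ for all $m$.

Suppose that $\mu_m$ satisfies the hypotheses of Lemma \ref{step} with $N_m,\delta_m$. Let $\gamma$ be the form it provides, let $S=S_{N_{m+1}}$, and put $\mu_{m+1}=\mu_m-S\gamma$. Then
\[
\cE(\mu_{m+1})=\big(\cE(\mu_m)-D\gamma\big)+D(\gamma-S\gamma)+\tfrac12\{S\gamma,S\gamma\}.
\]
Write $E_m=\|\cE(\mu_m)\|_0$. Since $N_{m+1}=N_m^{3/2}$, we obtain for every $j$
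\begin{equation}\label{recursion}
E_{m+1}\leq CN_m^{2p+2}E_m^{9/5}+C_jN_m^{p+2-j/2}.
\end{equation}
The first term is at most $C\delta_m^{7/4}$, and so is the second for one fixed large $j$. Hence $E_{m+1}\leq\delta_{m+1}$ for small $\epsilon$. Furthermore
\[
\|S\gamma\|_l\leq C\delta_m^{7/8},\qquad\|S\gamma\|_j\leq\tfrac12C_j^0N_{m+1}^{j-l}\quad(j>l).
\]
As $N_{m+1}\geq2N_m$, the hypotheses hold for $\mu_{m+1}$. So $\mu_m$ converges in $\|\cdot\|_{l;A,-s_0/2}$ to a solution, at distance $O(\delta_0^{7/8})$ from $\mu_0$.

Since \eqref{recursion} holds for every $j$, it also implies that $-\log E_m/\log N_m\to\infty$. By Lemma \ref{step} with $\delta=E_m$, the corrections are then summable in every $C^j$. Hence the limit is smooth.
\end{proof}

\subsection{The associated complete QK metrics}

We now fix $l$ large enough for the finitely many derivatives used below.

\begin{proposition}\label{metric}
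For small $\epsilon$, the form $\mu_\epsilon$ defines a complete $\Gamma$-invariant QK metric $g^\epsilon$ of negative scalar curvature. Its domain $\oN^\epsilon\subset\oN$ is diffeomorphic to $\R^{4n+4}$ and contains $\{s\geq s_0/16\}$. On $\{s\geq s_0\}$ we have $|g^\epsilon-g_c|_{g_c}\leq C\epsilon\,e^{-A\Psi/2}$.
\end{proposition}
\begin{proof}
Write $\mu=\mu_\epsilon$ and regard it as a homogeneous one-form on $Y$. In Darboux coordinates, $\cE(\mu)=0$ says that
\[
\Omega_\mu:=\Omega+d\mu=\sum(dp-\partial_q\mu)\wedge(dq+\partial_p\mu).
\]
Since $\Omega_\mu$ is closed, its kernel defines an integrable complex structure, for which $\Omega_\mu$ is holomorphic symplectic. The $\C^\times$-action remains holomorphic and the real structure remains anti-holomorphic. A section $v$ of $\cL$ is holomorphic for the new structure if and only if $Dv=0$.

Each $x\in Y$ determines the orbit map $\mathbb H^\times=\C^2\setminus0\to Y$. This map is real, $\C^\times$-equivariant and $I_1$-holomorphic. The linearized Cauchy-Riemann operator for such maps is $\db$ on $\mathcal O(1)^{\oplus(2n+4)}\to\C P^1$, which is surjective. By the implicit function theorem, there is a unique nearby real equivariant map that is holomorphic for the new structure and whose displacement is $L^2$-orthogonal to $\ker\db$. By Proposition \ref{bounded} this holds uniformly over $\{s>-s_0/4\}$. By uniqueness the construction commutes with $\Gamma$ and with $\mathbb H^\times$.

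The pull-backs of $\Omega_\mu$ by the evaluation maps depend quadratically on the point of $\C^2$. By the inverse twistor construction \cite{HKLR,LeB89} they define a pseudo-HK triple $\omega^\epsilon$ on $Y|_{\{s>-s_0/4\}}$. In the charts of Proposition \ref{bounded} it differs from $\omega$ by $O(\epsilon e^{-A\Psi/2})$, with a number of derivatives that grows with $l$. The Liouville form of $\Omega_\mu$ pulls back to each $\C^2$ as a constant multiple of $z_1dz_2-z_2dz_1$, by homogeneity. So the criterion of Section \ref{cones} shows that $\omega^\epsilon$ is a cone.

Let $g_Y^\epsilon$ be its metric and $\chi^\epsilon$ its potential, and put $x_\epsilon=\chi^\epsilon/\varpi$. This function is uniformly $C^1$-close to $\chi/\varpi=1-e^{-s}$. Hence $\oN^\epsilon:=\{x_\epsilon>0\}$ is diffeomorphic to $\oN_c$, and its boundary lies in $\{|s|<s_0/16\}$. It carries the QK metric $g^\epsilon$, which satisfies the stated estimate.

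It remains to prove completeness. Work at a point of $Y$ with $\varpi=1$. For a covector $\theta$ on the base,
\[
|\theta|^2_{g^\epsilon}=-2x_\epsilon\,(g_Y^\epsilon)^{-1}(\theta,\theta)\leq C|\theta|_G^2 ,
\]
so $g^\epsilon\geq C^{-1}G$. Since $\operatorname{grad}\chi^\epsilon=\xi/2$ and $dx_\epsilon=d\chi^\epsilon-x_\epsilon d\varpi$, we also have
\[
|dx_\epsilon|^2_{g^\epsilon}=2x_\epsilon^2\big(1-x_\epsilon\,(g_Y^\epsilon)^{-1}(d\varpi,d\varpi)\big)\leq Cx_\epsilon^2 .
\]
A curve of finite $g^\epsilon$-length therefore has finite $G$-length, and $x_\epsilon$ is bounded away from zero along it. By Proposition \ref{bounded} it converges in $\oN^\epsilon$.
\end{proof}

\section{Five-brane corrections and the breaking of the continuous isometries}\label{breaking}

Let $\mathfrak k:=H^0(\cZ_0,\cL)$ be the complexified Killing algebra of $g_c$, and let $v^I\in\mathfrak k$ correspond to $K^I$. Local Killing fields on a simply connected Einstein manifold extend globally, since the metric is analytic \cite{Nomizu}. Below, norms over an open set $B\subset\oN_c$ are taken on $\pi^{-1}(B)$.

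\begin{lemma}\label{finite}
Fix $x_0\in\oN_c$. There is a linear map $\Pi$, from smooth sections of $\cL$ defined near $\pi^{-1}(x_0)$ to $\mathfrak k$, with the following property. For connected open sets $x_0\in B'\Subset B''\Subset\oN_c$,
\[
\|v-\Pi v\|_{C^2(B')}\leq C(B',B'')\,\|\db v\|_{C^5(B'')} .
\]
\end{lemma}
\begin{proof}
Let $v_0$ be the fiberwise orthogonal projection of $v$ to the sections that are holomorphic on twistor lines. Then $v-v_0$ is bounded in $C^5$ by $\db v$. On sections such as $v_0$, the operator $\db$ is the twistor operator of \cite{Salamon}. This operator is of finite type: the $2$-jet of $v_0$ satisfies a linear ordinary differential equation along every path, with source given by the $2$-jet of $\db v_0$. So
\[
\|v\|_{C^2(B')}\leq C\big(\|\db v\|_{C^5(B'')}+|j^2_{x_0}v_0|\big).
\]
Let $\Pi v$ be the element of $\mathfrak k$ whose $2$-jet at $x_0$ is closest to that of $v_0$. If the lemma failed, there would be a sequence with $\Pi v=0$, $|j^2_{x_0}v_0|=1$ and $\db v\to0$. By the differential equation, a subsequence would converge near $x_0$ to a holomorphic section whose jet is not that of an element of $\mathfrak k$. This contradicts the extension of local Killing fields.
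\end{proof}

\subsection{Infinitesimal corrections with five-brane charge}

Fix a small coordinate box $B\Subset\{s_0/8<s<s_0/2\}$ that has $s$ as one of its coordinates and whose $\Gamma$-translates are disjoint.

\begin{proposition}\label{seeds}
For every $m$ there are $m$ infinitesimal instanton corrections such that, for every non-trivial linear combination $\dot\mu$ of them, $\{v^\flat,\dot\mu\}$ is not $\db$-exact on $\pi^{-1}(B)$.
\end{proposition}

\begin{proof}
We use peak forms, as in the classical non-vanishing theorems \cite{Hormander,AN}. Choose distinct points $z_1,\dots,z_m\in\pi^{-1}(B)$ on one level set of $s$, with $d^cs(K^\flat)\neq0$. This is possible by \eqref{pzero}.

Let $\phi(s)=e^{-m_0s}/m_0+\mathrm{const}$, normalized to vanish at the $z_i$. By Proposition \ref{dichotomy}(a), $\Lev\phi$ has signature $(2n+2,1)$ there. So there are holomorphic coordinates $x=(x_0,x')$ centered at $z_i$, and a holomorphic polynomial $Q$, with
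\[
\phi=\operatorname{Re}Q-|x_0|^2+|x'|^2+O(|x|^3).
\]
For $k\gg1$, in dual holomorphic frames of $\cL$ and $\cL^{-1}$, define
\[
u_{i}=\vartheta\,e^{kQ-2k|x_0|^2}d\overline x_0,\qquad u_i^\vee=\vartheta\,e^{-kQ-2k|x'|^2}dx\wedge d\overline x' .
\]
Here $dx$ and $d\overline x'$ denote the products of all the corresponding differentials, and $\vartheta$ is a fixed cutoff of small support, equal to $1$ near $z_i$. Both forms are $\db$-closed where $\vartheta=1$. Their norms are $O(e^{k(\phi-|x|^2/2)})$ and $O(e^{k(-\phi-|x|^2/2)})$. So for some $\delta>0$,
\begin{equation}\label{peak}
|\db u_i|\leq Ce^{k(\phi-\delta)},\qquad|\db u_i^\vee|\leq Ce^{k(-\phi-\delta)} .
\end{equation}

Choose a smooth non-decreasing function $\iota(s)$ that vanishes for $s\leq s_0/2$ and equals $1$ for $s\geq s_0$. Define
\begin{equation}\label{weight2}
\varphi:=\varphi_{2A,-s_0}+\phi_k,\qquad\phi_k'=-e^{-m_0s}\big(k^{-1/3}+\iota\big)^{-3},\qquad\phi_k=k\phi\ \text{ for }s\leq s_0/2 .
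\end{equation}
We have $\phi_k''\geq m_0|\phi_k'|$. Using \eqref{czero}, we see that $\varphi$ is admissible with constants independent of $k$. Over $B$ we have $e^\varphi\asymp e^{k\phi}$.

Let $\widetilde u_i$ be the sum of the $\Gamma$-translates of $u_i$. With $\mu=0$, solve $\Box u=e^{-\varphi}\db\widetilde u_i$ by Proposition \ref{solve}. Then $\Box Pu=0$, so $Pu=0$ by uniqueness. Hence
\[
\mu_i:=\widetilde u_i-e^\varphi P^*u
\]
is $\db$-closed and $\Gamma$-invariant. The function $\phi_k$ is bounded for each $k$, so $\mu_i$ has the decay required in Definition \ref{infdef}. By \eqref{peak} and interior estimates, $\mu_i-u_i$ and each of its derivatives are $O(e^{k(\phi-\delta/2)})$ over $B$.

The operator $\{v^\flat,\cdot\}$ is, to leading order, differentiation along a multiple of $(K^\flat)^{1,0}$. This field does not annihilate $Q$ at $z_i$, because $d^cs(K^\flat)\neq0$. Since $u_i\wedge u_i^\vee$ is the Gaussian $e^{-2k|x|^2}$ times a volume form near $z_i$,
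\begin{equation}\label{pairing}
\int\{v^\flat,\mu_i\}\wedge u_j^\vee=k^{-2n-2}\big(C_i\delta_{ij}+o(1)\big),\qquad C_i\neq0 .
\end{equation}

Suppose now that $\sum a_i\{v^\flat,\mu_i\}=\db v$ over $B$, with $\max|a_i|=1$. Choose the base point of Lemma \ref{finite} in $B$, where $\phi$ is smaller than on the supports of the cutoffs. Apply the lemma with $B''=B\cap\{\phi<y\}$ for finitely many values of $y$, spaced by less than $\delta/8$. This gives $|v-\Pi v|\leq Ce^{k(\phi+\delta/2)}$ on the supports. By Stokes' theorem and \eqref{peak}, $\int\db v\wedge u_j^\vee=O(e^{-k\delta/2})$ for all $j$. For large $k$ this contradicts \eqref{pairing}.

Finally, the real and imaginary parts of the $\mu_i$ are infinitesimal instanton corrections whose complex span contains the $\mu_i$. So $m$ of them have the required property.
\end{proof}

\subsection{Absence of Killing fields}

\begin{lemma}\label{center}
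Every non-zero $\Gamma$-invariant subspace $\mathfrak k'\subset\mathfrak k$ contains $v^\flat$.
\end{lemma}
\begin{proof}
The weights of $\mathfrak n$ on the finite-dimensional space $\mathfrak k$ form a finite $\SLZ$-invariant subset of $(\mathfrak n/\mathfrak t)^*\otimes\C$. This is a sum of standard representations, so all weights vanish and $\cN$ acts unipotently. The lattice $\Gamma_{\cN}$ is Zariski dense in $\cN$. Hence $\mathfrak k'$ is $\cN$-invariant and contains a fixed vector $v\neq0$.

The fields $K^I$ span the fibers of the map $(v^I):Y\to\C^{n+2}$. The remaining generators of $\mathfrak n$ shift the $v^a$ by multiples of $v^\flat$ and $v^0$. So $dv\wedge dv^\flat\wedge dv^0=0$, and locally $v/v^\flat$ is a function of $v^0/v^\flat$.

By \eqref{moment}, the function $v^0/v^\flat$ maps each twistor line onto $\C P^1$ with degree two. Looking near a ramification point, we see that $v/v^\flat$ is invariant under the covering involution. It is therefore a rational function of $v^0/v^\flat$, with at most one simple pole, at infinity. Thus $v$ is a linear combination of $v^\flat$ and $v^0$ near that point, and hence everywhere. The lemma follows because $\SLZ$ acts irreducibly on their span.
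\end{proof}

\begin{theorem}\label{main}
Let $c\geq c_0$, and let $\dot\mu$ be an infinitesimal instanton correction such that $\{v^\flat,\dot\mu\}$ is not $\db$-exact over $B$. Such corrections exist by Proposition \ref{seeds}. For all small $\epsilon>0$, the QK manifold $(\oN',g):=(\oN^\epsilon,g^\epsilon)$ is diffeomorphic to $\R^{4n+4}$, complete and $\Gamma$-invariant. It has no non-zero local Killing field, and $|g-g_c|_{g_c}\leq\exp(-(\rho/c)^\eta)$ on $\{\rho\geq c\}$.
\end{theorem}

\begin{proof}
We have $e^s=1+4\rho/(\kappa c\sqrt{\tau_2}f)$. Hence $\{\rho\geq c\}\subset\{s\geq s_0\}$, and we may assume that $A$ was chosen so large that $A\Psi/2\geq(\rho/c)^\eta$ there. By Proposition \ref{metric}, only the statement about Killing fields remains.

Suppose that it fails along a sequence $\epsilon\to0$. The local Killing fields extend to $\oN^\epsilon$. They give non-zero $\Gamma$-invariant spaces $\mathfrak k_\epsilon$ of solutions of
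\begin{equation}\label{Killing}
\db v+\{\mu_\epsilon,v\}=0\qquad\text{on }\cZ_{s_0/8}.
\end{equation}
A Killing field is determined by its $1$-jet at one point, through a linear differential equation whose coefficients are the connection and the curvature. These converge to those of $g_c$ on compact sets. Together with interior estimates for \eqref{Killing}, this shows that on $\mathfrak k_\epsilon$ the $C^6$-norm over any compact set is bounded by the $C^2(B)$-norm, uniformly in $\epsilon$. Lemma \ref{finite} then gives
\begin{equation}\label{close}
\|v-\Pi v\|_{C^2(B')}\leq C(B')\,\epsilon\,\|v\|_{C^2(B)},\qquad v\in\mathfrak k_\epsilon,
\end{equation}
for every $B'\Subset\{s>s_0/8\}$.

In particular $\Pi$ is injective on $\mathfrak k_\epsilon$. Along a subsequence, the spaces $\Pi\mathfrak k_\epsilon$ converge to a non-zero subspace of $\mathfrak k$, which is $\Gamma$-invariant by \eqref{close}. By Lemma \ref{center} there are $v_\epsilon\in\mathfrak k_\epsilon$ converging to $v^\flat$.

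By \eqref{close}, the sections $(v_\epsilon-\Pi v_\epsilon)/\epsilon$ are bounded in $C^2(B)$. Let $v'$ be a $C^1$-limit of a subsequence. Divide \eqref{Killing} by $\epsilon$ and use Theorem \ref{unobstructed}. In the limit we obtain
\[
\db v'=-\{v^\flat,\dot\mu\}\qquad\text{over }B .
\]
By ellipticity $v'$ is smooth. This contradicts the choice of $\dot\mu$.
\end{proof}

\begin{remark}
The isometry group of $g$ is therefore discrete and contains $\Gamma$. By Proposition \ref{seeds} there are infinitely many independent choices of $\dot\mu$. Thus completeness, the duality group $\Gamma$ and the power-like corrections do not determine the metric.
\end{remark}

\section{Outlook}\label{outlook}

Three problems separate Theorem \ref{main} from the exact hypermultiplet metric of a given threefold:
\begin{itemize}
\item The constant $c_0$ is not explicit, so we do not know which Euler numbers are covered. For $c<0$ the form $\mm$ degenerates inside $\{\chi>0\}$, and our method does not apply.
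\item World-sheet instantons do not decay as $\rho\to\infty$, so they are not among the corrections of Definition \ref{infdef}. They would have to be included in the background, starting from the metrics of \cite{CT2}.
\item Finite volume and invariance under the full monodromy group are expected in string theory and are not imposed here. It would be interesting to know whether they single out a finite-dimensional set of five-brane corrections.
\end{itemize}

\appendix
\section{Bounded geometry at weak coupling}\label{appA}

We prove Proposition \ref{bounded} for large $\tau_2$. The coordinates $r^I$ are not uniform there, because one eigenvalue of $\mm$ can be much smaller than the other. We use c-map coordinates instead.

\emph{The constant term.} Consider
\[
\mathfrak F=-h(X^a)/X^0+2ia(X^0)^2\qquad\text{on}\qquad\overline M_a=\R^n+i\{t\in U: h(t)>a\},
\]
with $a$ as in \eqref{Fourier}. This is the deformed r-map of \cite{CDM}. We have $K=8(h-a)$, and $N_{00}$ is shifted by $-8a$. Put $d=1-a/h(t)$ and $L=d\log h$. The PSK metric is $\frac14$ of the Hermitian extension of
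\begin{equation}\label{PSKa}
-\partial^2\log(h-a)=\frac{|\cdot|_t^2}{d}+\frac{1-d}{d^2}L^2\asymp\frac{|\cdot|_t^2}{d}+\frac{L^2}{d^2},
\end{equation}
where we used $L^2\leq3|\cdot|_t^2$.

Replace $F$ by $F_0$ in \eqref{Phinew}. Then $\chi=4R\rho$ with $\rho+c=\tau_2^2(h-a)/2$. The eigenvalues of $\mm$ on $e_1$ and $e_2$ become $4R(\rho+2c)$ and $R\tau_2^2(2h+4a)$. So \eqref{Phinew} agrees with \eqref{Phicmap} for this prepotential. The matrix $\Phi$ determines the curvature of $\vartheta$ in \eqref{GH}. Hence $\omega^0-d\lambda^{F_0}$ is locally isomorphic to the cone of \eqref{FS} over $\overline M_a$, by a map preserving the $K^I$ and the $r^I$. By analyticity this persists across $\rho=0$. We only need $\rho\geq-\kappa c/8$.

\emph{Charts on $\overline M_a$.} By Lemma \ref{cubic},
\[
h(t+y)/h(t)=1+L(y)+O(|y|_t^2)\qquad\text{for }|y|_t\leq1.
\]
Comparing with \eqref{PSKa}, we see that $\overline M_a$ contains an affine complex ball about each point, of fixed radius for the PSK metric at that point.

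A PSK manifold carries a real polarized variation of Hodge structure of weight three \cite{Freed}. By the Schwarz lemma for horizontal maps \cite{GS}, its period map is uniformly Lipschitz on the half-size balls. Use $\mathrm{Sp}(\R^{2n+2})$ to move the image of the center to a fixed point of the period domain. By Cauchy's estimates the period map, and hence the normalized period vector, is then bounded with all derivatives on a ball of fixed radius.

\emph{Charts on the cone.} The Liouville form of the cone of \eqref{FS} is given in \cite[Section 4]{CT} by a universal expression in the period vector, the coordinates $\rho,\zeta,\widetilde\zeta,\sigma$, the fiber coordinates and $c$. This expression is smooth for $\rho+c>0$. It is invariant under real symplectic transformations and the Heisenberg group. It is also homogeneous under the scaling that gives $\rho,c,\sigma$ weight one and $\zeta,\widetilde\zeta$ weight one half.

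We may therefore assume that $\zeta=\widetilde\zeta=\sigma=0$ and $\rho+c=1$ at the center. The parameter $c$ is replaced by $c/(\rho+c)$, which lies in a compact interval. So $\omega$ is bounded with all derivatives. In a unitary frame, its value at the center depends only on this parameter. It is non-degenerate for each value by \eqref{Phicmap}, and hence uniformly non-degenerate. Since $\varpi=R(4\rho+\kappa c)$ and $\ell=\kappa cR$, all the bounds of Proposition \ref{bounded} follow for $F_0$. The field $(\rho+c)K^\flat$ is constant in the normalized chart, and $\rho+c\asymp ce^s$.

\emph{The remainder.} The squared Hodge norm of $K^0$ is $2/K-N^{00}$, and $-N^{00}=1/(4h+8a)\leq2/K$. Since $\sqrt{\rho+c}/\tau_2=\sqrt K/4$, the field $(\rho+c)K^0/\tau_2$ is also bounded in the normalized chart. Here the scalar factors are evaluated at the center.

The moment maps of these two fields, divided by the value of $\varpi$ at the center, are therefore bounded with all derivatives. By \eqref{moment} they are orthogonal and of length $\asymp1$ at the center. The form $\lambda^{F-F_0}$ depends only on these two vectors. By \eqref{Fourier} and $\varpi\geq\kappa cR/2$, the form $\lambda^{F-F_0}/\varpi$ is $O(e^{-\tau_2})$ with all derivatives. This completes the proof of Proposition \ref{bounded}.

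\end{document}
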